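\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lmm}[prop]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\grom}[1]{\left\|#1\right\|_{\textnormal{Grom}}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\theenumi}{\roman{enumi}}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\Int}{int}

\title{Isometric embeddings of surfaces by cutting and regluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a $\pi_1$-injective subsurface of a compact connected oriented surface $S$, and let $c$ be an integral $1$-chain on $\pi_1T$. Marchand proved that $H_2(T,c)\to H_2(S,c)$ is isometric for the relative Gromov seminorm, and that $\pi_1T\to\pi_1S$ preserves stable commutator length when $S$ has boundary. We give a short elementary proof: keep the part of an admissible surface that lies over $T$, pull back one finite cover of $T$, and glue the result to itself. The proof needs no standard form, no bounded cohomology and no limiting argument.
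\end{abstract}

\maketitle

\section{Introduction}

The stable commutator length ($\scl$) of a loop records how cheaply its powers can be filled by surfaces, the cost being the negative Euler characteristic per unit of degree. Enlarging the ambient space makes more fillings available, so $\scl$ can only go down. Marchand \cite{Mar-isom} determined situations in which nothing is gained by enlarging a surface $T$ to a surface $S$. The purpose of this note is to give a simple proof of his theorems.

Throughout, $S$ is a compact connected oriented surface, and $T\subseteq S$ is a compact connected subsurface. Maps induced by the inclusion are denoted by $\iota$.

\subsection*{Isometries for scl}

An injective homomorphism is an \emph{isometric embedding} for $\scl$ if it preserves the $\scl$ of every real $1$-boundary. It is a \emph{strong} isometric embedding if it preserves the $\scl$ of every real $1$-chain, infinite values included. We keep the lettering of \cite{Mar-isom}.

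\begin{mthm}[Marchand]\label{thm:A}
If $\partial S\neq\emptyset$ and $H_1(T)\to H_1(S)$ is injective, then $\iota:\pi_1T\to\pi_1S$ is a strong isometric embedding for $\scl$.
\end{mthm}

\subsection*{Isometries for the relative Gromov seminorm}

When $S$ is closed, the complement of $T$ may provide a cheaper filling in a different relative homology class \cite[Example 1.1]{Mar-isom}. The relative Gromov seminorm measures the cost of filling within a prescribed class (see \S\ref{sec:defs}), and the principal result of \cite{Mar-isom} is that this finer invariant is always preserved.

\begin{mthm}[Marchand]\label{thm:B}
Suppose that $T$ is $\pi_1$-injective in $S$, which may be closed, and let $c\in C_1(\pi_1T;\Z)$. Then
\[
\iota:H_2(T,c;\Q)\to H_2(S,c;\Q)
\]
is injective, and $\grom{\iota\alpha}=\grom{\alpha}$ for every $\alpha\in H_2(T,c;\Q)$.
\end{mthm}

\begin{mcor}[Marchand]\label{cor:C}
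If $\partial S\neq\emptyset$ and $T$ is $\pi_1$-injective, then $\iota:\pi_1T\to\pi_1S$ is an isometric embedding for $\scl$.
\end{mcor}

We know of two earlier routes to Theorem \ref{thm:B}. The original one \cite[\S\S3--5]{Mar-isom} brings admissible surfaces into a cellular standard form, by making them monotone, connecting vertex links, removing folds, and applying an asymptotic promotion argument. The second \cite[Theorem C]{Mar-bav} applies more generally to vertex groups of graphs of groups with amenable edge groups. It identifies $\grom{\cdot}$ with an $\ell^1$-seminorm, dualises to bounded cohomology, and invokes the isometric extension theorem of Bucher, Burger, Frigerio, Iozzi, Pagliantini and Pozzetti \cite{BBFIPP}. The proof below uses only transversality to a curve, excision, and covering spaces.

\subsection*{Strategy of proof}

Take a surface $\Sigma\to S$ whose class comes from $T$, and discard the part that lies outside $T$. This creates new boundary circles, which wrap around the components of $\partial T$. The hypothesis on the class says that their degrees add up to zero over each component. If all the degrees had the same absolute value, we could glue the new circles to each other in pairs at no cost. In general they do not (they might be $2,-1,-1$), but after capping off the circles of degree zero, they do in the pullback of a suitable finite cover of $T$. This proves Theorem \ref{thm:B}. Theorem \ref{thm:A} is easier still, because its hypotheses make $T$ a retract of $S$.

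Cutting along edge spaces and regluing finite covers is an established technique for $\scl$ in graphs of groups. See Calegari \cite{Cal-surf}, \cite[Theorem 4.47 and Example 4.51]{Cal-scl}, and the formula of Chen and Heuer \cite{CH} for chains supported in vertex groups. Our argument is an adaptation of that technique, and Lemma \ref{lmm:cover} is a version of a well-known covering lemma, found for instance in Forester and Malestein \cite[\S2]{FM}. What we add is the observation that, once the class is fixed, the part over $T$ can be glued to itself, and that a single cover of the target takes care of all its components at once.

\subsection*{Outline of the paper}

Definitions are recalled in \S\ref{sec:defs}, and two elementary lemmas are proved in \S\ref{sec:lemmas}. Theorems \ref{thm:A} and \ref{thm:B} and Corollary \ref{cor:C} are proved in \S\ref{sec:isom}. In \S\ref{sec:extr}, which is not needed for those results, we record a consequence for extremal surfaces and give a direct proof of the technical statement \cite[Theorem 5.1]{Mar-isom}.

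\section{Scl and the relative Gromov seminorm}\label{sec:defs}

Homology has rational coefficients unless others are shown. For a compact connected surface $K$, put $\chi^-(K)=\min\{0,\chi(K)\}$, and extend $\chi^-$ additively to disconnected surfaces.

\subsection{The relative Gromov seminorm}

Let $X$ be a path-connected space and let $c=\sum_in_iw_i\in C_1(\pi_1X;\Z)$, with the $w_i$ distinct. Represent $c$ by a map $\gamma:L\to X$, where $L$ is a disjoint union of oriented circles and the $i$-th circle represents $w_i^{n_i}$. By definition $H_*(X,c)=H_*(X_\gamma,L)$, where $X_\gamma$ is the mapping cylinder of $\gamma$. The sequence of this pair reads
\begin{equation}\label{eq:pair}
0\to H_2(X)\to H_2(X,c)\xrightarrow{\partial}H_1(L)\xrightarrow{\gamma_*}H_1(X).
\end{equation}
When $\gamma$ takes values in $T\subseteq S$, the sequence of the triple $(S_\gamma,T_\gamma,L)$ reads
\begin{equation}\label{eq:triple}
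0=H_3(S,T)\to H_2(T,c)\xrightarrow{\iota}H_2(S,c)\to H_2(S,T).
\end{equation}

An \emph{admissible surface} is a map $f:\Sigma\to X$ from a compact oriented surface, possibly disconnected or empty, together with a map $\partial f:\partial\Sigma\to L$ such that $f|_{\partial\Sigma}=\gamma\circ\partial f$. It defines a class $f_*[\Sigma]\in H_2(X,c)$, whose boundary is $(\partial f)_*[\partial\Sigma]$. The surface is \emph{admissible for $\alpha\in H_2(X,c)$}, of degree $n(\Sigma)\geq1$, if $f_*[\Sigma]=n(\Sigma)\alpha$. The \emph{relative Gromov seminorm} of $\alpha$ is
\[
\grom{\alpha}=\inf\frac{-2\chi^-(\Sigma)}{n(\Sigma)},
\]
where $\Sigma$ ranges over the admissible surfaces for $\alpha$. A surface attaining the infimum is \emph{extremal}.

\subsection{Stable commutator length}

The following basic facts from \cite[\S2.6]{Cal-scl} are used for Theorem \ref{thm:A} and Corollary \ref{cor:C} only. For a group $G$, the function $\scl_G$ is a seminorm on the space $B_1(G;\R)$ of real $1$-boundaries and is infinite on all other $1$-chains. It does not increase under homomorphisms. If $G=\pi_1X$ and $c$ is integral, then by \cite[Proposition 2.74]{Cal-scl},
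\begin{equation}\label{eq:scl}
\scl_G(c)=\inf\frac{-\chi^-(\Sigma)}{2n},
\end{equation}
where the infimum is over admissible surfaces with $(\partial f)_*[\partial\Sigma]=n[L]$ and $n\geq1$.

\section{Surgery and coverings}\label{sec:lemmas}

To \emph{compress} a surface along a simple closed curve in its interior is to cut along the curve and cap off both sides with discs. The first lemma is standard.

\begin{lmm}[Reduced Euler characteristic]\label{lmm:chi}
For compact oriented surfaces:
\begin{enumerate}
\item Compressing does not increase $-\chi^-$.\label{chi:compress}
\item Gluing boundary circles in pairs does not change $\chi^-$, provided that none of these circles bounds a disc component.\label{chi:glue}
\item Passing to an $N$-sheeted cover multiplies $\chi^-$ by $N$.\label{chi:cover}
\end{enumerate}
\end{lmm}

\begin{proof}
(\ref{chi:compress}) Compressing a component $K$ raises $\chi$ by $2$, which settles the case where $K$ stays connected. If $K$ splits into $K_1$ and $K_2$, then $\chi(K_i)\leq2$ shows that $\chi(K_1)$, $\chi(K_2)$ and their sum are all at least $\chi(K)$. Hence $\chi^-(K_1)+\chi^-(K_2)\geq\chi^-(K)$.

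(\ref{chi:glue}) All components involved have $\chi\leq0$, and $\chi$ is additive under gluing along circles.

(\ref{chi:cover}) For a finite cover of a connected surface, $\chi$ is multiplied by the number of sheets, and in particular keeps its sign on each component.
\end{proof}

\begin{lmm}[Unwrapping the boundary]\label{lmm:cover}
Suppose that $T$ has nonempty boundary and is not a disc. For each $M\geq1$, there is a homomorphism $\rho$ from $\pi_1T$ to a finite group under which every boundary loop has order exactly $M$. In particular, boundary loops have infinite order in $\pi_1T$.
\end{lmm}

\begin{proof}
Denoting the boundary loops by $d_1,\dots,d_r$, we have
\[
\pi_1T=\left\langle a_1,b_1,\dots,a_g,b_g,d_1,\dots,d_r\mid[a_1,b_1]\cdots[a_g,b_g]=d_1\cdots d_r\right\rangle.
\]
If $r\geq2$, map to $(\Z/M)^r/\langle(1,\dots,1)\rangle$ by sending $d_j$ to the $j$-th basis vector and the other generators to zero. If $r=1$, then $g\geq1$. Map to $\mathrm{SL}_3(\Z/M)$ by sending $a_1$, $b_1$, $d_1$ to the elementary matrices $I+E_{12}$, $I+E_{23}$, $I+E_{13}$, and the other generators to $I$.
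\end{proof}

\section{Isometries for scl and the relative Gromov seminorm}\label{sec:isom}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Suppose that $T$ is $\pi_1$-injective in $S$. Let $c\in C_1(\pi_1T;\Z)$ and $\alpha\in H_2(T,c)$. For every admissible surface $f:\Sigma\to S$ for $\iota\alpha$, there is an admissible surface $f':\Sigma'\to T$ for $\alpha$ with
\[
\frac{-\chi^-(\Sigma')}{n(\Sigma')}\leq\frac{-\chi^-(\Sigma)}{n(\Sigma)}.
\]
\end{thm}

\begin{proof}
If $T$ is closed then $T=S$, so assume that $\partial T\neq\emptyset$. It is enough to find $N\geq1$ and an admissible surface $f':\Sigma'\to T$ such that
\begin{equation}\label{eq:goal}
(\partial f')_*[\partial\Sigma']=N(\partial f)_*[\partial\Sigma]
\qquad\text{and}\qquad
-\chi^-(\Sigma')\leq-N\chi^-(\Sigma).
\end{equation}
Indeed, $f'_*[\Sigma']$ and $Nn(\Sigma)\alpha$ then have the same boundary, so they are equal by \eqref{eq:pair}, since $H_2(T)=0$.

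If $T$ is a disc, take $N=1$ and fill each component of $\partial\Sigma$ with a disc. Assume from now on that $T$ is not a disc. By attaching a collar to $S$ and replacing $T$ with a regular neighbourhood, which deformation retracts to $T$, we may also assume that $\gamma(L)\subseteq\Int T$ and $T\subseteq\Int S$.

\smallskip
\emph{Step 1: Cut.}
Homotope $f$ relative to $\partial\Sigma$ so that it is transverse to $\partial T$, and let $C=S\smallsetminus\Int T$. Then $B=f^{-1}(\partial T)$ is a finite union of disjoint circles, which divides $\Sigma$ into
\[
F=f^{-1}(T)\qquad\text{and}\qquad E=f^{-1}(C),
\]
with $\partial F=\partial\Sigma\sqcup B$ and $\partial E=B$. Orient $B$ as part of $\partial F$. Each circle of $B$ maps to a component of $\partial T$ with some degree.

By \eqref{eq:triple}, the image of $f_*[\Sigma]=n(\Sigma)\iota\alpha$ in $H_2(S,T)$ is zero. Under the excision isomorphism $H_2(S,T)\cong H_2(C,\partial T)$, this image is $f_*[E]$, whose boundary is $-f_*[B]$. Therefore $f_*[B]=0$ in $H_1(\partial T)$. In other words:
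\begin{equation}\label{eq:balance}
\text{over each component of $\partial T$, the degrees of the circles of $B$ sum to zero.}
\end{equation}

Compress $\Sigma$ along every circle of $B$ of degree zero, and extend $f$ over the new discs by null-homotopies in $\partial T$. This turns $\Sigma,F,E$ into $\Sigma_0,F_0,E_0$, where $F_0$ still maps to $T$, and $\Sigma_0$ is the union of $F_0$ and $E_0$ along the set $B_0$ of circles of nonzero degree. These circles have nontrivial image in $\pi_1T$ by Lemma \ref{lmm:cover}, and hence in $\pi_1S$. So none of them bounds a disc in $F_0$ or in $E_0$, and Lemma \ref{lmm:chi}(\ref{chi:compress}),(\ref{chi:glue}) gives
\[
-\chi^-(F_0)\leq-\chi^-(F_0)-\chi^-(E_0)=-\chi^-(\Sigma_0)\leq-\chi^-(\Sigma).
\]

\smallskip
\emph{Step 2: Unwrap.}
Let $M\geq1$ be a common multiple of the degrees of the circles of $B_0$, and take $\rho$ as in Lemma \ref{lmm:cover}. The regular cover of $T$ defined by $\ker\rho$ has a finite number $N$ of sheets. Pull it back along $f:F_0\to T$ to obtain an $N$-sheeted cover $\hat F\to F_0$, and map $\hat F$ to $T$ through $F_0$.

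If a circle $b$ of $B_0$ has degree $k$, then $\rho(f_*b)$ has order $M/|k|$. Each circle of $\hat F$ above $b$ thus covers $b$ with degree $M/|k|$, and so maps to $\partial T$ with degree $\pm M$. Passing to $\hat F$ multiplies the sums in \eqref{eq:balance} by $N$, so they are still zero. Hence, over each component of $\partial T$, there are as many of these circles of degree $M$ as of degree $-M$.

\smallskip
\emph{Step 3: Reglue.}
Over each component of $\partial T$, match the circles of degree $M$ with those of degree $-M$. Two matched circles bound an oriented annulus mapping to that component. Attaching these annuli to $\hat F$ gives an oriented surface $\Sigma'$ and a map $f':\Sigma'\to T$.

The boundary of $\Sigma'$ is the preimage of $\partial\Sigma$ in $\hat F$, an $N$-sheeted cover of $\partial\Sigma$. Composing this cover with $\partial f$ makes $f'$ admissible and gives the equality in \eqref{eq:goal}. The matched circles have nontrivial image in $\pi_1T$, so they bound no discs in $\hat F$. By Lemma \ref{lmm:chi}(\ref{chi:glue}),(\ref{chi:cover}) and Step 1,
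\[
-\chi^-(\Sigma')=-\chi^-(\hat F)=-N\chi^-(F_0)\leq-N\chi^-(\Sigma).\qedhere
\]
\end{proof}

\subsection{Isometric embeddings}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We show that $T$ is a retract of $S$. Triangulate $S$ with $T$ as a subcomplex. Since $H_2(S)=0$ and $H_1(T)\to H_1(S)$ is injective, $H_2(S,T)=0$. As there are no $3$-simplices, the pair $(S,T)$ has no nonzero simplicial relative $2$-cycle.

Let $K$ be a subcomplex of $S$ that contains $T$ and at least one further triangle. The sum of the coherently oriented triangles of $K$ not in $T$ is not a relative cycle, so its boundary involves an edge $e\not\subseteq T$. Two adjacent triangles would cancel along $e$, so $e$ lies in exactly one triangle of $K$, and we can collapse that triangle from $e$. Starting from $K=S$ and repeating, we retract $S$ onto the union of $T$ and a graph. This union retracts onto $T$ because $T$ is path-connected.

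Thus $\iota:\pi_1T\to\pi_1S$ has a left inverse. Neither map increases $\scl$, so $\iota$ is injective and preserves the $\scl$ of every real $1$-chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Injectivity is part of \eqref{eq:triple}. An admissible surface for $\alpha$ in $T$ is also admissible for $\iota\alpha$ in $S$, so $\grom{\iota\alpha}\leq\grom{\alpha}$. Theorem \ref{thm:main} gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Let $c\in B_1(\pi_1T;\Z)$. Both $H_2(T)$ and $H_2(S)$ vanish. By \eqref{eq:pair}, there is a unique $\alpha\in H_2(T,c)$ with $\partial\alpha=[L]$, and $\iota\alpha$ is the unique class in $H_2(S,c)$ with boundary $[L]$. So \eqref{eq:scl} and Theorem \ref{thm:B} give
\[
4\scl_{\pi_1T}(c)=\grom{\alpha}=\grom{\iota\alpha}=4\scl_{\pi_1S}(c).
\]
The equality extends to rational boundaries by homogeneity. It extends to real boundaries by continuity, since each is a limit of rational boundaries with the same support.
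\end{proof}

\section{Extremal surfaces and standard forms}\label{sec:extr}

\subsection{Extremal surfaces}

Marchand points out in \cite[\S6.1]{Mar-isom} that the asymptotic step in his proof of Theorem \ref{thm:B} loses track of extremal surfaces. Theorem \ref{thm:main} has no error term, so together with Theorem \ref{thm:B} it yields the following.

\begin{cor}
In the setting of Theorem \ref{thm:B}, the class $\iota\alpha$ has an extremal surface in $S$ if and only if $\alpha$ has one in $T$. In that case, one surface in $T$ is extremal for both.\qed
\end{cor}

\subsection{Surfaces in standard form}

In \cite{Mar-isom}, Theorems \ref{thm:A} and \ref{thm:B} are deduced from a containment statement for surfaces in standard form \cite[Theorem 5.1]{Mar-isom}. We have not used it, but it too has a short proof.

Give $S$ a cellulation. A surface $f:\Sigma\to S$ in \emph{standard form} is, among other requirements, a union of pieces of three kinds:
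\begin{itemize}
\item disjoint \emph{vertex discs}, each mapping to a vertex;
\item \emph{$1$-handles} $I\times I$, each mapping to an edge through the first coordinate, with each of the sides $I\times\{0\}$ and $I\times\{1\}$ lying on $\partial\Sigma$ or on a cellular disc;
\item \emph{cellular discs}, each mapping onto a $2$-cell, homeomorphically on the interior.
\end{itemize}
A cellular disc has a sign, according to whether $f$ preserves its orientation. Standard form requires $f$ to be \emph{non-folded}: cellular discs in the same component of $\Sigma$ have the same sign. \emph{Perfect standard form} requires $f$ to be \emph{orientation-perfect}: cellular discs over the same $2$-cell have the same sign. The other requirements are not needed, so the next statement contains \cite[Theorem 5.1]{Mar-isom}.

\begin{prop}
Let $Y$ be a subcomplex of $S$, let $R$ be $\Z$, $\Q$ or $\R$, and let $f:\Sigma\to S$ be made of pieces as above, with $f(\partial\Sigma)\subseteq Y$. Suppose that either
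\begin{enumerate}
\item $f$ is non-folded and $H_2(S,Y;R)=0$, or\label{std:1}
\item $f$ is orientation-perfect and $f_*[\Sigma]=0$ in $H_2(S,Y;R)$.\label{std:2}
\end{enumerate}
Then $f(\Sigma)\subseteq Y$.
\end{prop}

\begin{proof}
Under (\ref{std:1}), each component of $\Sigma$ satisfies (\ref{std:2}), so assume (\ref{std:2}). There are no $3$-cells, so the relative cellular cycle representing $f_*[\Sigma]$ is zero. Its coefficient on a $2$-cell not in $Y$ is, up to sign, the number of cellular discs over that cell. Hence all cellular discs map into $Y$. A $1$-handle has the same image as either of its sides, so it also maps into $Y$. Finally, a vertex disc has constant image and meets $\partial\Sigma$ or a piece of another kind, so it maps into $Y$ as well.
\end{proof}

\end{document}
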